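\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\Pari}{\mathcal{P}\mathrm{arisi}}
\newcommand{\Prefix}{\mathrm{Prefix}}
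\newcommand{\Good}{\mathrm{Good}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\TAP}{\mathrm{TAP}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the lower bound on the TAP complexity]{A short proof of the lower bound on the annealed\\ TAP complexity for the Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boursier's lower bound on the expected number of critical points of the generalized Thouless--Anderson--Palmer (TAP) free energy of an Ising spin glass. The Hessian determinant in the Kac--Rice formula is controlled by an inequality that holds in every dimension and is proved by induction on the size of the matrix. The proof needs no free probability, no spectral asymptotics, and no analysis of the variational problem that defines the TAP correction. One argument covers pure and mixed models, whether or not Plefka's inequality is strict.
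\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

The metastable states of a mean-field spin glass are modeled by the critical points of its TAP free energy. The exponential growth rate of their expected number is called the annealed complexity. Boursier \cite{Bou26a} bounded this rate from below in terms of the Parisi functional, and the purpose of this paper is to prove her bound by elementary means.

The Hamiltonian is the centered Gaussian field $H$ on $[-1,1]^N$ with
\begin{equation}\label{eq:cov}
\E[H(\bfm)H(\bfm')]=N\xi\bigl(\langle\bfm,\bfm'\rangle/N\bigr).
\end{equation}
Let $\zeta$ be a probability measure on $[0,1]$ and put $\alpha(t):=\zeta([0,t])$. Let $\Phi=\Phi_\zeta$ solve the Parisi PDE
\begin{equation}\label{eq:PDE}
\Phi_t=-\frac{\xi''(t)}{2}\bigl(\Phi_{xx}+\alpha(t)\Phi_x^2\bigr),\qquad \Phi(1,x)=\log(2\cosh x),
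\end{equation}
where the subscripts $t,x$ denote partial derivatives. Set
\[
h(t,a):=\sup_{x\in\R}\bigl(ax-\Phi(t,x)\bigr),\qquad U(t):=\frac12\int_t^1 s\,\xi''(s)\alpha(s)\,\dd s,\qquad q_\bfm:=\frac{\|\bfm\|^2}{N}.
\]
The Parisi functional and the TAP free energy with order parameter $\zeta$, the latter due to Chen, Panchenko and Subag \cite{CPS23}, are
\[
\Pari(\zeta):=\Phi(0,0)-U(0),\qquad F_{\TAP,\zeta}:=H-S,\qquad S(\bfm):=\sum_{i=1}^Nh(q_\bfm,m_i)+NU(q_\bfm).
\]

\subsection{Main result}

\begin{assumption}[Covariance function]\label{ass:xi}
The function $\xi\in C^\infty([-1,1])$ is strictly convex on $[0,1]$, one has $\xi(0)=\xi'(0)=0$, and \eqref{eq:cov} defines a covariance for every $N$.
\end{assumption}

Under this assumption $H$ has a $C^\infty$ version on $(-1,1)^N$. Its third derivative at $\bfm$ in a unit direction orthogonal to $\bfm$ has variance $6\xi'''(q_\bfm)/N^2$. Hence $\xi''$ is nondecreasing on $[0,1]$, and strict convexity gives $\xi'>0$ and $\xi''>0$ on $(0,1]$.

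\begin{definition}[Two-atom prefix]
For $u,q\in(0,1)$, the set $\Prefix_2(u,q)$ consists of the probability measures $\zeta$ on $[0,1]$ with $\zeta(\{0\})=u$ and $\supp(\zeta)\cap[0,q]=\{0,q\}$.
\end{definition}

\begin{theorem}[Lower bound on the annealed complexity; {\cite[Theorem~1]{Bou26a}}]\label{thm:main}
Let $\xi$ satisfy Assumption~\ref{ass:xi}, and let $f\in\R$, $u,q\in(0,1)$ and $\zeta\in\Prefix_2(u,q)$. Suppose that
\begin{enumerate}
\item[(i)] $\zeta$ is a minimizer of $\Pari$ on $\Prefix_2(u,q)$;
\item[(ii)] both partial derivatives of
$\mc C(u',q'):=u'\bigl(\inf_{\Prefix_2(u',q')}\Pari-f\bigr)$ vanish at $(u,q)$.
\end{enumerate}
Denote by $\mc N_\ve(f,\zeta)$ the number of critical points $\bfm$ of $F_{\TAP,\zeta}$ with $|F_{\TAP,\zeta}(\bfm)-Nf|<N\ve$. Then, for every $\ve>0$,
\begin{equation}\label{eq:main}
\liminf_{N\to\infty}\frac1N\log\E\bigl[\mc N_\ve(f,\zeta)\bigr]\ \ge\ \zeta(\{0\})\bigl(\Pari(\zeta)-f\bigr).
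\end{equation}
\end{theorem}

\begin{remark}
In \cite{Bou26a} the left-hand side is written with $\lim_{\ve\to0}\lim_{N\to\infty}$. The proof there counts a subfamily of the critical points, so the inner limit is to be read as a lower limit. By monotonicity in $\ve$, the statement is then equivalent to \eqref{eq:main}. That paper assumes strict convexity on all of $[-1,1]$; Assumption~\ref{ass:xi} is weaker and also admits the pure $p$-spin models with $p\ge3$ odd.
\end{remark}

\begin{remark}
The paper \cite{Bou26a} also contains a matching upper bound for the subfamily just mentioned, and an extension of Theorem~\ref{thm:main} conditioned on a skeleton of ancestors. We do not treat these two complements.
\end{remark}

\subsection{Literature on the TAP complexity}

\subsubsection{Physics background}
Bray and Moore \cite{BM80} were the first to count the solutions of the TAP equations \cite{TAP77}. Their computation drops the absolute value of the Hessian determinant. The stability condition \eqref{eq:plefka} below goes back to Plefka \cite{Ple82}. The supersymmetric relation between the complexity and the replica free energy is developed in \cite{CGPM03}.

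\subsubsection{Rigorous approaches}
For the classical TAP functional, Fan, Mei and Montanari \cite{FMM21} bounded the expected absolute determinant from above, and Belius, Concetti and Genovese \cite{BCG24} found its exponential asymptotics. Both works go through the free convolution with a semicircle law.

The closest work is \cite{Bou26a}, where the proof of Theorem~\ref{thm:main} takes up Section~2 and Appendices~B and~C. There the determinant is approximated by the logarithmic potential of a free convolution, which is then evaluated by subordination. To find the subordination point, that proof attaches to each $\bfm$ the minimizer $\zeta_\bfm$ of a second Parisi-type problem, and studies its optimality conditions and its stability in $\bfm$. Pure and mixed models are handled separately.

Two later papers estimate the probability that a TAP state exists, at levels above the equilibrium free energy. Boursier \cite{Bou26b} does so under the strict Plefka condition. Pei \cite{Pei26} removes that condition and, for mixtures with at least two degrees, constructs by Kac--Rice critical points of $F_{\TAP,\zeta}$ when $\zeta$ minimizes $\Pari$ under a constraint on $\zeta(\{0\})$. Those results say more than a first-moment bound where they apply, but their hypotheses do not cover all of Theorem~\ref{thm:main}.

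\subsection{Outline of the proof and plan of the paper}

\subsubsection*{Section \ref{sec:annealed}: the annealed computation}
We keep the frame of \cite{Bou26a}: the Kac--Rice formula, the choice of $u$ as the parameter conjugate to the free energy, the Ward identity, and the change of variables that turns the integrand into a product density. The simplification has three sources.

First, for a GOE matrix $W$ with off-diagonal variance $\tau$, a positive definite matrix $D$ and a number $\omega\ge\tau\Tr D^{-1}$, we prove that
\begin{equation}\label{eq:key}
\E\det(D+\omega I-W)\ \ge\ \min_{0\le s\le\omega}\ \det(D+sI)\,e^{(\omega-s)^2/(2\tau)}.
\end{equation}
This replaces the spectral analysis. Equality in Plefka's condition, where the spectrum of the Hessian reaches zero, needs no special care.

Second, we leave the Onsager term in the empirical form that the chain rule produces. It is then \emph{exactly} $\tau\Tr D^{-1}$ at every point, so $\zeta_\bfm$ never enters. We count only points with $q_\bfm<q$, where $S$ is smooth even if $\zeta$ has an atom at $q$.

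Third, the Hessian has the form in \eqref{eq:key} only on $\bfm^\perp$, and in a pure model its radial entry is determined by the gradient and might vanish. We rule this out by placing the single coordinate $m_1$ very close to $1$, at subexponential cost. Since we also condition on the gradient alone, pure and mixed models need not be distinguished.

\subsubsection*{Appendices}
Appendix~\ref{app:PDE} states the standard regularity theory of \eqref{eq:PDE} and draws two consequences. Appendix~\ref{app:RMT} proves \eqref{eq:key}. Its starting point is that an expected determinant is a matching polynomial, as observed by Godsil and Gutman \cite{GG81}. The induction on ratios is that of Heilmann and Lieb \cite{HL72}, and carrying a minimum through an induction is in the spirit of Gurvits \cite{Gur08}. No result of \cite{Bou26a,Bou26b,Pei26} is used.

\subsection{Notation}
\begin{itemize}
\item We fix $\xi,f,u,q,\zeta,\ve$ as in Theorem~\ref{thm:main} and write $F:=F_{\TAP,\zeta}$. The constants $c,C>0$ depend only on these data.
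\item We set $\theta:=\int_0^qt\xi''(t)\,\dd t=q\xi'(q)-\xi(q)$. Since $\alpha=u$ on $[0,q)$,
\begin{equation}\label{eq:Par}
\Pari(\zeta)=\Phi(0,0)-U(q)-\tfrac12u\theta.
\end{equation}
\item $X$ is the Auffinger--Chen process \cite{AC15}, driven by a standard Brownian motion $B$:
\begin{equation}\label{eq:AC}
\dd X_t=\xi''(t)\alpha(t)\Phi_x(t,X_t)\,\dd t+\sqrt{\xi''(t)}\,\dd B_t,\qquad X_0=0.
\end{equation}
The law of $X_q$ is denoted by $\nu$.
\item $\varphi_Z$ is the density of a random vector $Z$, and $\mc W_2$ is the quadratic Wasserstein distance.
\item A $\GOE(\tau)$ matrix is symmetric, with independent centered Gaussian entries on and above the diagonal, of variance $2\tau$ on it and $\tau$ above it. Its law is the same in every orthonormal basis.
\item $M_V$ is the compression of a symmetric matrix $M$ to a subspace $V$, and $\|M\|$ is its operator norm.
\end{itemize}

\section{The annealed computation}\label{sec:annealed}

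In this section we prove Theorem~\ref{thm:main} by bounding the Kac--Rice integrand from below on an explicit set.

\subsection{Kac--Rice formula}

Let $\mc O:=\{\bfm\in(-1,1)^N:0<q_\bfm<q\}$. By Lemma~\ref{lem:PDE}, each $\Phi_x(t,\cdot)$ is a diffeomorphism from $\R$ onto $(-1,1)$. For $\bfm\in\mc O$ we write $r:=q_\bfm$ and define $\bfx\in\R^N$, $v_i$, $\chi$ and $D$ by
\[
\Phi_x(r,x_i)=m_i,\qquad v_i:=\Phi_{xx}(r,x_i)\in(0,1],\qquad \chi:=\frac1N\sum_{i=1}^Nv_i,\qquad D:=\diag(1/v_i).
\]
The supremum defining $h(r,m_i)$ is attained at $x_i$, so
\begin{equation}\label{eq:S}
S(\bfm)=\langle\bfx,\bfm\rangle-\sum_{i=1}^N\Phi(r,x_i)+NU(r).
\end{equation}

\begin{lemma}[Derivatives of the TAP correction]\label{lem:deriv}
The function $S$ is $C^\infty$ on $\mc O$. For $\bfm\in\mc O$ there is a vector $\bfb$ with $\|\bfb\|\le C\sqrt N$ such that
\begin{equation}\label{eq:deriv}
\nabla S(\bfm)=\bfx+\xi''(r)\chi\,\bfm,\qquad
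\nabla^2S(\bfm)=D+\xi''(r)\chi\, I+\frac1N\bigl(\bfm\bfb^\top+\bfb\bfm^\top\bigr).
\end{equation}
Moreover, if $\Phi_x(q,y_i)=m_i$, then $|x_i-y_i|\le C(q-r)$.
\end{lemma}

\begin{proof}
On $(0,q)\times\R$ we have $\alpha=u$. There $\Phi$ is smooth, and \eqref{eq:PDE} expresses $\Phi_{tx}$ and $\Phi_{tt}$ through the bounded functions $\partial_x^j\Phi$, $1\le j\le 4$. Hence $h$ is smooth on $(0,q)\times(-1,1)$. With the derivatives of $\Phi$ evaluated at the point $(t,x)$ where $\Phi_x=a$, we have
\begin{gather*}
h_a=x,\qquad h_{aa}=\frac1{\Phi_{xx}},\qquad h_t=-\Phi_t=\frac{\xi''(t)}2\bigl(\Phi_{xx}+ua^2\bigr),\\
h_{ta}=\frac{\xi''(t)}2\Bigl(\frac{\Phi_{xxx}}{\Phi_{xx}}+2ua\Bigr),\qquad h_{tt}=-\Phi_{tt}-\Phi_{tx}h_{ta}.
\end{gather*}
By \eqref{eq:tails}, $h_{ta}$ and $h_{tt}$ are bounded. Since $h_a(t,a)=\Phi_x(t,\cdot)^{-1}(a)$ is continuous at $t=q$, the bound on $|x_i-y_i|$ follows.

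Put $\hat S(t,\bfm):=\sum_ih(t,m_i)+NU(t)$, so that $S(\bfm)=\hat S(q_\bfm,\bfm)$. As $U'(r)=-\frac12ur\xi''(r)$, the terms containing $u$ cancel and $\hat S_t(r,\bfm)=\frac N2\xi''(r)\chi$. The chain rule, with $\nabla q_\bfm=2\bfm/N$, gives \eqref{eq:deriv} with $b_i=2h_{ta}(r,m_i)+\frac2N\hat S_{tt}(r,\bfm)m_i$, which is bounded.
\end{proof}

We use the following standard form of the Kac--Rice formula; see \cite[Theorems~6.2 and~6.4, Proposition~6.5]{AW09}, combined with monotone convergence. Let $F$ be a Gaussian field with $C^3$ paths on an open set $\mc O\subset\R^N$, such that $\nabla F(\bfm)$ is nondegenerate for each $\bfm$. Then, for every open interval $\mc I$,
\begin{multline}\label{eq:KR}
\E\,\#\{\bfm\in\mc O:\nabla F(\bfm)=0,\ F(\bfm)\in\mc I\}\\
=\int_{\mc O}\varphi_{\nabla F(\bfm)}(0)\,\E\bigl[|\det\nabla^2F(\bfm)|\,\mathbf 1_{F(\bfm)\in\mc I}\bigm|\nabla F(\bfm)=0\bigr]\,\dd\bfm,
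\end{multline}
where conditional laws are defined by Gaussian regression. This applies to our $F$, because
\[
\Sigma:=\Cov(\nabla H(\bfm))=\xi'(r)I+\frac{\xi''(r)}N\bfm\bfm^\top
\]
is positive definite on $\mc O$.

For $\bfm\in\mc O$, define the tilted measure $\dd\P_\bfm:=\exp\bigl(uH(\bfm)-\frac N2u^2\xi(r)\bigr)\dd\P$. Under $\P_\bfm$, the field $H$ is Gaussian with covariance \eqref{eq:cov} and mean $uN\xi(\langle\bfm,\cdot\rangle/N)$. Let $\varphi_\bfm$ be the density of $\nabla F(\bfm)$ at $0$ under $\P_\bfm$. Let $\hat\P_\bfm$ be $\P_\bfm$ conditioned on $\nabla F(\bfm)=0$, and let $\mc E:=\{|F(\bfm)-Nf|<N\ve\}$. On $\mc E$ we have $H(\bfm)\le S(\bfm)+N(f+\ve)$. Bayes' rule and \eqref{eq:KR} therefore give
\begin{equation}\label{eq:tilted}
\E[\mc N_\ve(f,\zeta)]\ge\int_{\mc O}K(\bfm)\,\dd\bfm,\qquad
K(\bfm):=e^{\frac N2u^2\xi(r)-uS(\bfm)-Nu(f+\ve)}\,\varphi_\bfm\,\hat\E_\bfm\bigl[|\det\nabla^2F(\bfm)|\mathbf 1_{\mc E}\bigr].
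\end{equation}

\subsection{Optimality consequences}

Hypotheses (i) and (ii) are used only in the next lemma. It corresponds to the optimality conditions of \cite[Section~2.6]{Bou26a}, and rests on the known first variation of the Parisi functional (see \cite{Che17}), which we rederive.

\begin{lemma}\label{lem:opt}
With $\Phi$ and its derivatives evaluated at $(q,X_q)$,
\begin{align}
\E[\Phi_x^2]&=q,\label{eq:overlap}\\
\xi''(q)\,\E[\Phi_{xx}^2]&\le1,\label{eq:plefka}\\
\E[\Phi]-U(q)-u\theta&=f,\label{eq:level}\\
\E[X_q\Phi_x]&=\xi'(q)\bigl(\E[\Phi_{xx}]+uq\bigr).\label{eq:ibp}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: first variation.}
Set
\[
\Gamma(t):=\E[\Phi_x(t,X_t)^2],\qquad G(s):=\frac12\int_s^1\xi''(t)\bigl(\Gamma(t)-t\bigr)\dd t.
\]
By It\^o's formula and \eqref{eq:L}, $\Gamma'(t)=\xi''(t)\E[\Phi_{xx}(t,X_t)^2]$, so $G$ is $C^2$. Let $\tilde\zeta$ be another probability measure, with distribution function $\tilde\alpha$, and let $\Delta:=\Phi_{\tilde\zeta}-\Phi$. With $\mc L$ as in Appendix~\ref{app:PDE}, subtracting the two PDEs gives
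\[
\mc L\Delta=-\tfrac12\xi''\bigl[(\tilde\alpha-\alpha)(\Phi_x+\Delta_x)^2+\alpha\Delta_x^2\bigr],\qquad\Delta(1,\cdot)=0.
\]
By It\^o's formula, $\Delta(0,0)=-\E\int_0^1\mc L\Delta(t,X_t)\,\dd t$. Using \eqref{eq:lip} and then Fubini's theorem, we obtain
\begin{equation}\label{eq:var}
\Pari(\tilde\zeta)-\Pari(\zeta)=\int G\,\dd(\tilde\zeta-\zeta)+O\bigl(\|\tilde\alpha-\alpha\|_{L^1}^2\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2: varying the tail and the point $q$.}
Write $\zeta=u\delta_0+(1-u)\lambda$, where $\lambda$ is a probability measure on $[q,1]$ with $q\in\supp\lambda$. For $s\in[q,1]$ and small $\eta>0$, replacing $\lambda$ by $(1-\eta)\lambda+\eta\delta_s$ keeps $\zeta$ in $\Prefix_2(u,q)$. So (i) and \eqref{eq:var} give $G(s)\ge\int G\,\dd\lambda$. By continuity of $G$,
\begin{equation}\label{eq:contact}
G=G(q)=\min_{[q,1]}G\qquad\text{on }\supp\lambda.
\end{equation}
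In particular $G'(q)\ge0$. Suppose that $G'(q)>0$. By \eqref{eq:contact}, $q$ is isolated in $\supp\lambda$, so it is an atom of $\zeta$. Moving this atom to $q-\eta$ gives an element of $\Prefix_2(u,q-\eta)$, whence
\[
\mc C(u,q-\eta)-\mc C(u,q)\le-u\,\zeta(\{q\})\,G'(q)\,\eta+O(\eta^2).
\]
This contradicts (ii). Thus $G'(q)=0$, and \eqref{eq:contact} then forces $G''(q)\ge0$. Since $\xi''(q)>0$, these two facts say that $\Gamma(q)=q$ and $\Gamma'(q)\le1$, which are \eqref{eq:overlap} and \eqref{eq:plefka}.

\smallskip\noindent\textbf{Step 3: varying the mass $u$.}
For small $\eta$ of either sign, $\zeta+\eta(\delta_0-\lambda)\in\Prefix_2(u+\eta,q)$. By \eqref{eq:var} and \eqref{eq:contact},
\[
\mc C(u+\eta,q)-\mc C(u,q)\le\eta\bigl[\Pari(\zeta)-f+u\bigl(G(0)-G(q)\bigr)\bigr]+O(\eta^2).
\]
The left-hand side is $o(\eta)$ by (ii), so the bracket vanishes. By It\^o's formula and \eqref{eq:L},
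\[
\E[\Phi(q,X_q)]-\Phi(0,0)=\frac u2\int_0^q\xi''(t)\Gamma(t)\,\dd t=u\bigl(G(0)-G(q)\bigr)+\tfrac12u\theta.
\]
Together with \eqref{eq:Par}, this gives \eqref{eq:level}.

Finally, \eqref{eq:law} shows that $\varphi_{X_q}'(x)=\bigl(u\Phi_x(q,x)-x/\xi'(q)\bigr)\varphi_{X_q}(x)$. The derivative of $\Phi_x(q,\cdot)\varphi_{X_q}$ has integral zero, and by \eqref{eq:overlap} this is \eqref{eq:ibp}.
\end{proof}

\subsection{The good set}

We parametrize the cube by $m_i=\Phi_x(q,y_i)$. We keep the points for which $y_2,\dots,y_N$ resemble a sample from $\nu$ and $y_1$ is large. The measure $\nu$ has a finite second moment. By the law of large numbers, we may therefore fix $\eta_N\to0$ so that the last condition in \eqref{eq:good} has $\nu^{\otimes N}$-probability tending to one.

\begin{definition}
Let $\mc Y_N$ be the set of $\bfy\in\R^N$ such that
\begin{equation}\label{eq:good}
0\le y_1-\log N\le1,\qquad\sum_{i=2}^N\Phi_x(q,y_i)^2\le Nq-1,\qquad\mc W_2\Bigl(\frac1{N-1}\sum_{i=2}^N\delta_{y_i},\nu\Bigr)\le\eta_N.
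\end{equation}
Let $\Good_N$ be its image under $\bfy\mapsto\bfm=(\Phi_x(q,y_i))_{i\le N}$.
\end{definition}

From now on $N$ is large, and all $o(\cdot)$ and $O(\cdot)$ terms are uniform over $\bfm\in\Good_N$.

\begin{lemma}\label{lem:good}
One has $\nu^{\otimes N}(\mc Y_N)=e^{-o(N)}$ and $\Good_N\subset\mc O$. On $\Good_N$,
\begin{equation}\label{eq:frozen}
r=q+o(1),\qquad m_1^2/v_1\ge cN^2,\qquad\|D\|\le e^{C\sqrt N}.
\end{equation}
Moreover, for every continuous $\psi:[0,1]\times\R\to\R$ such that $\psi(t,x)/(1+x^2)$ is bounded,
\begin{equation}\label{eq:LLN}
\frac1N\sum_{i=1}^N\psi(r,x_i)=\frac1N\sum_{i=1}^N\psi(q,y_i)+o(1)=\E[\psi(q,X_q)]+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:law}, the first condition in \eqref{eq:good} has probability at least $e^{-C\log^2N}$, and it is independent of the other two. The variable $\Phi_x(q,X_q)^2$ is bounded and nonconstant, and has mean $q$ by \eqref{eq:overlap}. By the central limit theorem, the probability of the second condition tends to $1/2$. That of the third tends to $1$, which proves the first claim.

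Since $y_1^2=o(N)$, the empirical measure of all the $y_i$ tends to $\nu$ in $\mc W_2$. Hence $r=q+o(1)$ by \eqref{eq:overlap}. The second condition and $m_1^2<1$ give $r<q$, so $\bfm\in\mc O$. By Lemma~\ref{lem:deriv}, $\max_i|x_i-y_i|=o(1)$. Thus the empirical measures of the pairs $(r,x_i)$ and of the pairs $(q,y_i)$ both tend to $\delta_q\otimes\nu$ in $\mc W_2$, which gives \eqref{eq:LLN}. Finally, $m_1\to1$, $x_1=\log N+O(1)$ and $\max_i|x_i|\le\|\bfx\|=O(\sqrt N)$. The last two bounds in \eqref{eq:frozen} now follow from \eqref{eq:tails}.
\end{proof}

\subsection{Reduction from the Ward identity}

We next evaluate $\varphi_\bfm$. We also show that, under $\hat\P_\bfm$, the free energy is at the right level and the radial entry of the Hessian is away from zero. Set $\bfe:=\bfm/\|\bfm\|$ and $M:=-\nabla^2F(\bfm)$. In the rest of this section, $\xi,\xi',\xi''$ written without an argument are evaluated at $r$.

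\begin{lemma}\label{lem:density}
For $\bfm\in\Good_N$,
\begin{gather}
\log\varphi_\bfm=-\frac N2\log(2\pi\xi')-\frac{\|\bfx-u\xi'\bfm\|^2}{2\xi'}-\frac N2\xi''\chi^2+o(N),\label{eq:density}\\
\hat\P_\bfm\bigl(\mc E\cap\{\langle\bfe,M\bfe\rangle\ge1\}\bigr)=1-o(1).\label{eq:typical}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: density of the gradient.}
Let $\bfw:=\bfx/\xi'-u\bfm$. By \eqref{eq:LLN} and \eqref{eq:ibp}, we have $\|\bfw\|^2=O(N)$ and the Ward identity
\begin{equation}\label{eq:ward}
\langle\bfw,\bfm\rangle=N\chi+o(N).
\end{equation}
Under $\P_\bfm$, the vector $\nabla H(\bfm)$ has mean $u\xi'\bfm$ and covariance $\Sigma$. By \eqref{eq:deriv}, the equation $\nabla F(\bfm)=0$ says that it differs from its mean by $\bfz:=\xi'\bfw+\xi''\chi\bfm$. By \eqref{eq:ward}, $\Sigma\bfw=\bfz+o(1)\bfm$. As $\Sigma\bfm=(\xi'+r\xi'')\bfm$, it follows that
\begin{equation}\label{eq:quad}
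\Sigma^{-1}\bfz=\bfw+o(1)\bfm,\qquad\langle\bfz,\Sigma^{-1}\bfz\rangle=\xi'\|\bfw\|^2+N\xi''\chi^2+o(N)=O(N).
\end{equation}
Since $\log\det\Sigma=N\log\xi'+O(1)$, this proves \eqref{eq:density}.

\smallskip\noindent\textbf{Step 2: the free-energy level.}
We have $\Cov(H(\bfm),\nabla H(\bfm))=\xi'\bfm$. Under $\hat\P_\bfm$, the variable $H(\bfm)$ therefore has variance at most $N\xi$ and mean
\[
uN\xi+\xi'\langle\bfm,\Sigma^{-1}\bfz\rangle=N(u\xi+\xi'\chi)+o(N).
\]
By \eqref{eq:S}, \eqref{eq:LLN} and \eqref{eq:ward},
\[
S(\bfm)/N=\xi'(\chi+ur)-\E[\Phi(q,X_q)]+U(q)+o(1).
\]
Hence $F(\bfm)/N$ has mean $\E[\Phi(q,X_q)]-U(q)-u\theta+o(1)$, which is $f+o(1)$ by \eqref{eq:level}. Chebyshev's inequality gives $\hat\P_\bfm(\mc E)=1-o(1)$.

\smallskip\noindent\textbf{Step 3: the radial entry.}
Let $R:=\langle\bfe,\nabla^2H(\bfm)\bfe\rangle=(Nr)^{-1}\partial_s^2H(s\bfm)|_{s=1}$. Under $\P_\bfm$, the process $s\mapsto H(s\bfm)$ has mean $uN\xi(sr)$ and covariance $N\xi(ss'r)$. So $R$ has mean $O(1)$ and variance $O(1/N)$. Conditioning on the gradient does not increase the variance. By the Cauchy--Schwarz inequality and \eqref{eq:quad}, it shifts the mean by at most $(\Var(R)\,\langle\bfz,\Sigma^{-1}\bfz\rangle)^{1/2}=O(1)$. Thus $\hat\E_\bfm[R^2]=O(1)$. On the other hand, \eqref{eq:deriv} and \eqref{eq:frozen} give
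\[
\langle\bfe,M\bfe\rangle\ge\frac{m_1^2}{Nrv_1}-C-R\ge cN-C-R.
\]
Together with Step~2, this proves \eqref{eq:typical}.
\end{proof}

\subsection{Determinant bound}

\begin{lemma}\label{lem:det}
For $\bfm\in\Good_N$,
\[
\log\hat\E_\bfm\bigl[|\det M|\mathbf 1_{\mc E}\bigr]\ge-\sum_{i=1}^N\log v_i+\frac N2\xi''\chi^2-o(N).
\]
\end{lemma}

\begin{proof}
Let $W$ be the compression of $\nabla^2H(\bfm)$ to $\bfe^\perp$. For $\bfa,\bfa'\perp\bfm$, differentiating \eqref{eq:cov} gives
\[
\Cov\bigl(\langle\bfa,W\bfa'\rangle,H(\bfm')\bigr)=\frac1N\,\xi''\bigl(\langle\bfm,\bfm'\rangle/N\bigr)\langle\bfa,\bfm'\rangle\langle\bfa',\bfm'\rangle.
\]
This function of $\bfm'$ vanishes, together with its gradient, on the line $\R\bfm$. Hence $W$ is independent of the triple $(H(\bfm),\nabla H(\bfm),\nabla^2H(\bfm)\bfe)$. Differentiating twice at $\bfm'=\bfm$ in directions orthogonal to $\bfm$ shows that $W$ is $\GOE(\tau)$ with $\tau=\xi''/N$. Both facts remain true under $\hat\P_\bfm$, since the tilt and the conditioning involve only the triple.

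Now condition on the triple, which determines $M\bfe$ and $\mathbf 1_{\mc E}$. By \eqref{eq:deriv},
\[
M_{\bfe^\perp}=(D+\omega I)_{\bfe^\perp}-W,\qquad\omega:=\xi''\chi=\tau\Tr D^{-1}.
\]
So Lemma~\ref{lem:border} applies. Here $\omega^2/(2\tau)=\frac N2\xi''\chi^2=O(N)$, and $\rho=\frac{\xi''}N\sum_iv_i^2\le1+o(1)$ by \eqref{eq:LLN} and \eqref{eq:plefka}. On the event in \eqref{eq:typical}, the fraction in front of $\det D$ in \eqref{eq:border} is at least $e^{-o(N)}$, by \eqref{eq:frozen}. Integrating \eqref{eq:border} over this event proves the lemma.
\end{proof}

\subsection{Lower bound on the complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bfm\in\Good_N$. Insert \eqref{eq:S}, \eqref{eq:density} and Lemma~\ref{lem:det} into the definition \eqref{eq:tilted} of $K(\bfm)$. The terms $\frac N2\xi''\chi^2$ cancel, and so do the terms $u\langle\bfx,\bfm\rangle$. What remains is
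\begin{multline*}
\log K(\bfm)\ge\sum_{i=1}^N\Bigl(u\Phi(r,x_i)-\frac{x_i^2}{2\xi'}-\frac12\log(2\pi\xi')-\log\Phi_{xx}(r,x_i)\Bigr)\\
-Nu\Bigl(U(r)+\frac u2(r\xi'-\xi)+f+\ve\Bigr)-o(N).
\end{multline*}
Apply \eqref{eq:LLN} to $\Phi$, to $x^2$, and to $\log\Phi_{xx}$, which grows at most linearly by \eqref{eq:tails}. This lets us replace $(r,x_i)$ by $(q,y_i)$ throughout, at a cost $o(N)$. In view of \eqref{eq:law} and \eqref{eq:Par}, we get
\[
K(\bfm)\ge e^{Nu(\Pari(\zeta)-f-\ve)-o(N)}\prod_{i=1}^N\frac{\varphi_{X_q}(y_i)}{\Phi_{xx}(q,y_i)}.
\]
Since $\dd m_i=\Phi_{xx}(q,y_i)\,\dd y_i$, the integral of the product over $\Good_N$ equals $\nu^{\otimes N}(\mc Y_N)=e^{-o(N)}$. By \eqref{eq:tilted},
\[
\liminf_{N\to\infty}\frac1N\log\E[\mc N_\ve(f,\zeta)]\ge u\bigl(\Pari(\zeta)-f-\ve\bigr).
\]
This holds for every $\ve>0$, and the left-hand side is nondecreasing in $\ve$. Hence \eqref{eq:main} follows.
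\end{proof}

\appendix

\section{Properties of the Parisi PDE}\label{app:PDE}

We take the following facts from \cite[Theorem~4, Lemmas~14 and~16, Proposition~22]{JT16}. The time change $t\mapsto\xi'(t)/\xi'(1)$ reduces \eqref{eq:PDE} to the case of a quadratic $\xi$, so they hold under Assumption~\ref{ass:xi}.

The weak solution $\Phi$ is continuous, and for $j\ge1$ the derivative $\partial_x^j\Phi$ is bounded and continuous on $[0,1]\times\R$. All these functions are Lipschitz in $t$, satisfy the equations obtained by differentiating \eqref{eq:PDE} in $x$, and obey It\^o's formula. One has $|\Phi_x|<1$ and $0<\Phi_{xx}\le1$. If $\tilde\zeta$ has distribution function $\tilde\alpha$, then
\begin{equation}\label{eq:lip}
\|\partial_x\Phi_{\tilde\zeta}-\partial_x\Phi_\zeta\|_\infty\le C\|\tilde\alpha-\alpha\|_{L^1}.
\end{equation}

Let $\mc L:=\partial_t+\frac12\xi''\partial_{xx}+\xi''\alpha\Phi_x\partial_x$ be the space-time generator of \eqref{eq:AC}. Equation \eqref{eq:PDE} and its first three $x$-derivatives read
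\begin{equation}\label{eq:L}
\mc L\Phi=\tfrac12\xi''\alpha\Phi_x^2,\qquad\mc L\Phi_x=0,\qquad\mc L\Phi_{xx}=-\xi''\alpha\Phi_{xx}^2,\qquad\mc L\Phi_{xxx}=-3\xi''\alpha\Phi_{xx}\Phi_{xxx}.
\end{equation}

\begin{lemma}\label{lem:PDE}
For every $t\in[0,1]$, the map $\Phi_x(t,\cdot)$ is an increasing diffeomorphism from $\R$ onto $(-1,1)$, and
\begin{equation}\label{eq:tails}
ce^{-2|x|}\le\Phi_{xx}(t,x)\le Ce^{-2|x|},\qquad|\Phi_{xxx}(t,x)|\le C\Phi_{xx}(t,x).
\end{equation}
Moreover, $X_q$ has density
\begin{equation}\label{eq:law}
\varphi_{X_q}(x)=\frac1{\sqrt{2\pi\xi'(q)}}\exp\Bigl(u\Phi(q,x)-u\Phi(0,0)-\frac{x^2}{2\xi'(q)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Start the diffusion \eqref{eq:AC} from $X_t=x$, and let $J:=\int_t^1\xi''(s)\alpha(s)\Phi_{xx}(s,X_s)\,\dd s\in[0,\xi'(1)]$. By \eqref{eq:L} and the Feynman--Kac formula, at the point $(t,x)$,
\[
\Phi_x=\E[\tanh X_1],\qquad\Phi_{xx}=\E\Bigl[\frac{e^J}{\cosh^2X_1}\Bigr],\qquad\Phi_{xxx}=-2\,\E\Bigl[\frac{e^{3J}\tanh X_1}{\cosh^2X_1}\Bigr].
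\]
The increment $X_1-x$ is the sum of a drift bounded by $\xi'(1)$ and a centered Gaussian variable of variance at most $\xi'(1)$. Hence $\Phi_x\to\pm1$ as $x\to\pm\infty$, and \eqref{eq:tails} follows from $e^{-2|y|}\le\cosh^{-2}y\le4e^{-2|y|}$.

Next let $Z_t:=\int_0^t\sqrt{\xi''(s)}\,\dd B_s$. By \eqref{eq:PDE}, the process $\exp(u\Phi(t,Z_t)-u\Phi(0,0))$, $t\le q$, is the exponential martingale of $\int u\Phi_x(s,Z_s)\,\dd Z_s$. Girsanov's theorem gives \eqref{eq:law}.
\end{proof}

\section{Random matrix computations}\label{app:RMT}

We first prove \eqref{eq:key}, and then allow one row and column of the matrix to be arbitrary.

\begin{lemma}[Expected determinant]\label{lem:matching}
Let $W$ be an $n\times n$ $\GOE(\tau)$ matrix with $\tau>0$, let $D$ be deterministic and positive definite, and let $\omega\ge\tau\Tr D^{-1}$. Then \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
By orthogonal invariance we may take $D=\diag(d_1,\dots,d_n)$. For $A\subset\{1,\dots,n\}$, let $Q_A$ be the expectation of the principal minor of $D+\omega I-W$ indexed by $A$, with $Q_\emptyset=1$. For $i\notin A$, expand the minor indexed by $A\cup\{i\}$ over permutations, and sort them by the cycle containing $i$. A cycle of length at least three uses some off-diagonal variable exactly once, so it contributes zero. Hence
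\begin{equation}\label{eq:rec}
Q_{A\cup\{i\}}=(d_i+\omega)Q_A-\tau\sum_{j\in A}Q_{A\setminus\{j\}}.
\end{equation}

\smallskip\noindent\textbf{Step 1: ratios.}
Call $s\in[0,\omega]$ \emph{admissible} for $A$ if
\[
s+\tau\sum_{j\in A}\frac1{d_j+s}\le\omega.
\]
Such an $s$ is admissible for every subset of $A$, and $0$ is admissible for every $A$ by hypothesis. We claim that $Q_A>0$ and that
\begin{equation}\label{eq:ratio}
Q_{A\cup\{i\}}\ge(d_i+s)\,Q_A\qquad\text{whenever $i\notin A$ and $s$ is admissible for $A$.}
\end{equation}
This is clear for $A=\emptyset$. If it holds for all proper subsets of a nonempty set $A$, then $Q_A\ge(d_j+s)Q_{A\setminus\{j\}}>0$ for every $j\in A$ and every $s$ admissible for $A$. So \eqref{eq:rec} gives
\[
\frac{Q_{A\cup\{i\}}}{Q_A}\ge d_i+\omega-\tau\sum_{j\in A}\frac1{d_j+s}\ge d_i+s,
\]
and the claim follows by induction.

\smallskip\noindent\textbf{Step 2: multiplying the ratios.}
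Set
\[
\Psi_A(s):=\sum_{j\in A}\log(d_j+s)+\frac{(\omega-s)^2}{2\tau},
\]
and note that $s\in[0,\omega]$ is admissible for $A$ exactly when $\Psi_A'(s)\le0$. We show by induction that $\log Q_A\ge\min_{[0,\omega]}\Psi_A$. Both sides vanish for $A=\emptyset$. Assume the bound for $A$, and let $s$ minimize $\Psi_A$ on $[0,\omega]$. Either $s=0$ or $\Psi_A'(s)\le0$, and in both cases $s$ is admissible. By \eqref{eq:ratio}, for $i\notin A$,
\[
\log Q_{A\cup\{i\}}\ge\log(d_i+s)+\Psi_A(s)=\Psi_{A\cup\{i\}}(s)\ge\min_{[0,\omega]}\Psi_{A\cup\{i\}}.
\]
The case $A=\{1,\dots,n\}$ is \eqref{eq:key}.
\end{proof}

\begin{lemma}[One arbitrary row and column]\label{lem:border}
Let $N\ge3$ and $\tau>0$. Let $D$ be a deterministic positive definite $N\times N$ matrix, and set $\omega:=\tau\Tr D^{-1}$ and $\rho:=\tau\Tr D^{-2}$. Let $\bfe$ be a unit vector. Let $M$ be a random symmetric matrix such that $M\bfe$ is deterministic and $(D+\omega I-M)_{\bfe^\perp}$ is $\GOE(\tau)$. Then
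\begin{equation}\label{eq:border}
\E|\det M|\ge\frac{\sqrt\tau\,|\langle\bfe,M\bfe\rangle|}{(\|D\|+\omega)^2}\,\det D\,\exp\Bigl(\frac{\omega^2}{2\tau}\bigl(1-(\rho-1)_+\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis with $\bfe_1=\bfe$ and $M\bfe\in\mathrm{Span}(\bfe_1,\bfe_2)$, and let $V:=\mathrm{Span}(\bfe_3,\dots,\bfe_N)$. In this basis $M_{1j}=0$ for $j\ge3$. So $\det M$ is an affine function of $M_{22}$ with slope $M_{11}\det M_V$. The entry $M_{22}$ is Gaussian with variance $2\tau$ and is independent of the other entries. A centered Gaussian variable $Z$ of this variance satisfies $\E|a+bZ|\ge|b|\,\E|Z|\ge|b|\sqrt\tau$ for all real $a,b$. Therefore
\[
\E|\det M|\ge\sqrt\tau\,|M_{11}|\,\E|\det M_V|\ge\sqrt\tau\,|M_{11}|\,\E\det M_V.
\]
By the min-max principle, the $j$-th smallest eigenvalue of $D_V$ is at least that of $D$. Consequently
\[
\tau\Tr(D_V)^{-1}\le\omega,\qquad\det(D_V+sI)\ge\frac{\det(D+sI)}{(\|D\|+\omega)^2}\quad\text{for }s\in[0,\omega].
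\]
The first bound lets us apply Lemma~\ref{lem:matching} to $M_V$. By the second, it remains to bound $\det(D+sI)e^{(\omega-s)^2/(2\tau)}$ from below. Since $\log(1+y)\ge y-y^2/2$ for $y\ge0$,
\[
\log\frac{\det(D+sI)}{\det D}+\frac{(\omega-s)^2}{2\tau}\ge\frac{s\omega}\tau-\frac{s^2\rho}{2\tau}+\frac{(\omega-s)^2}{2\tau}=\frac{\omega^2-(\rho-1)s^2}{2\tau}.
\]
As $0\le s\le\omega$, this proves \eqref{eq:border}.
\end{proof}

\end{document}
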